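\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\db}{\overline{\partial}_b}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dirac}{\mathsf{D}_b}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ber}{Ber}
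\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{index}

\begin{document}
\title{An equivariant index formula in contact and CR geometry for arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fitzpatrick expressed the equivariant index of the Dirac operator along a contact distribution in terms of a form $\J(E,X)$ with generalized coefficients, assuming that the group is compact and that its action is elliptic. We remove the first assumption, and require the second only along the fixed-point set under consideration.

Our formula holds for any Lie group of automorphisms of a compact CR manifold of any codimension, near each such element with clean fixed points. No invariant metric, connection or contact form is needed. For elliptic actions it computes the virtual character of the Kohn-Rossi cohomology. The main tool is an enlargement of the Lie algebra by null-homotopic vector fields.
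\end{abstract}

\section{Introduction}
Let $M$ be a closed manifold of dimension $2n+k$, with an almost-CR structure $E\otimes\C=E_{1,0}\oplus E_{0,1}$ on a sub-bundle $E\subset TM$ of rank $2n$. The basic example is a co-oriented contact distribution with a compatible complex structure. Let a Lie group $G$ act on $M$ preserving $E_{0,1}$, and let $W$ be a $G$-equivariant complex vector bundle. Write $E^0\subset T^*M$ for the annihilator of $E$, and $T^*_GM$ for the set of covectors that vanish on the orbits. The action is called \emph{elliptic} if $E^0\cap T^*_GM=0$.

Suppose first that $G$ is compact. Put $E^{0,1}=(E_{0,1})^*$ and $E^{1,0}=(E_{1,0})^*$. There is an invariant odd operator $\dirac$ on $\bigwedge E^{0,1}\otimes W$ whose symbol at $\zeta$ is Clifford multiplication by $\zeta|_E$ \cite{F1,F2}. If the action is elliptic, then $\dirac$ is transversally elliptic, and its index is a generalized function on $G$ \cite{At}. For any transversally elliptic operator with symbol $\sigma$, Berline and Vergne \cite{BV} (see also \cite{PV}) proved that
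\begin{equation}\label{bv}
\ind^G(\sigma)(se^X)=\int_{T^*M(s)}(2\pi i)^{-\dim M(s)}\,
\frac{\Ch^s_{BV}(\sigma,X)\,\hat A^2(M(s),X)}{\det_{N}(1-se^{F(X)})}
\end{equation}
for small $X$ fixed by $s\in G$. Here $M(s)$ is the fixed-point set, $N$ is its normal bundle, $F(X)$ is the equivariant curvature, and the Chern character $\Ch_{BV}^s$ is built from the restriction of $\sigma$ to $T^*M(s)$.

Fitzpatrick carried out the integration over the fibres for $\dirac$, first on contact manifolds \cite{F1} and then for all $k$ \cite{F2}. Near the identity his result is\footnote{The constant is printed as $(2\pi i)^{-n}$ in \cite{F1,F2}. The sign is a matter of orientation, and ours is fixed in Section \ref{forms}.}
\begin{equation}\label{fitz}
\ind^G(\dirac)(e^X)=(-2\pi i)^{-n}\int_M\Td(E,X)\,\hat A^2(E^0,X)\Ch(W,X)\,\J(E,X).
\end{equation}
In terms of a local frame $\alpha=(\alpha_1,\dots,\alpha_k)$ of $E^0$ and the Dirac distribution $\delta_0$ on $\R^k$, the last factor is
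\begin{equation}\label{J}
\J(E,X)=\alpha_1\wedge\dots\wedge\alpha_k\wedge\delta_0(D\alpha(X)),\qquad D\alpha(X)=d\alpha-\alpha(X_M).
\end{equation}

The form $\J(E,X)$ makes sense whether or not $G$ is compact, and its analogue on $M(s)$ only needs ellipticity along $M(s)$. We show that the index formula holds in the same generality. We work in either of two situations:
\begin{itemize}
\item[(A)] $E_{0,1}$ is integrable, $W$ is a CR vector bundle, and $G$ is \emph{any} Lie group preserving these structures.
\item[(B)] $E_{0,1}$ is arbitrary, and $G$ acts on $(M,E_{0,1},W)$ through a compact Lie group of automorphisms.
\end{itemize}
Let $G_E$ be the open set of elements of $G$ that fix no non-zero covector in $E^0\cap T^*_GM$. Thus $G_E=G$ exactly when the action is elliptic. In Section \ref{index} we define an invariant generalized function $\ind^G(M,W)$ on $G_E$, using the $\db$-complex in case (A) and $\dirac$ in case (B). For an elliptic action of a compact group it is Atiyah's index of $\dirac$.

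Let $\Lambda^{1,0}M\subset T^*M\otimes\C$ be the annihilator of $E_{0,1}$, a bundle of rank $n+k$. Call $s\in G$ \emph{clean} if $M(s)$ is a submanifold and $1-s$ is invertible on its normal bundle $N$. This is automatic in case (B). For clean $s$, the manifold $M(s)$ inherits an almost-CR structure $E(s)$, of complex rank $n(s)$. We put $N^{1,0}=\Lambda^{1,0}M\cap(N^*\otimes\C)$, and let $\epsilon(s)$ be the sign of $\det(1-s)$ on $N^*$. Finally, $\g(s)$ is the generalized $1$-eigenspace of $\Ad(s)$.

Choose connections on $\Lambda^{1,0}M(s)$, $N^{1,0}$ and $W$. In case (B) they should be invariant under the centralizer of $s$ in the compact group. In case (A) we ask only that they be \emph{adapted}, meaning that they restrict to $\db$ in the $(0,1)$ directions. Let $\LL(X)$ be the infinitesimal action on sections, and for each bundle set $F(X)=\nabla^2+\LL(X)-\nabla_{X_M}$. Define
\begin{gather*}
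\Td(M(s),X)=\det\nolimits_{\Lambda^{1,0}M(s)}\frac{F(X)}{e^{F(X)}-1},\qquad
\Ch_s(W,X)=\Tr_W\big(se^{F(X)}\big),\\
D_s(N,X)=\epsilon(s)\det\nolimits_{N^{1,0}}\big(1-se^{F(X)}\big).
\end{gather*}
The form $\Td(E,X)$ in (\ref{fitz}) is the first of these determinants, taken on $E^{1,0}$.

\begin{theorem}\label{main}
Assume {\rm (A)} or {\rm (B)}, and let $s\in G_E$ be clean. Then, as generalized functions of $X$ near $0\in\g(s)$,
\begin{equation}\label{fpf}
\ind^G(M,W)(se^X)=\int_{M(s)}(-2\pi i)^{-n(s)}\,
\frac{\Td(M(s),X)\Ch_s(W,X)\,\J(E(s),X)}{D_s(N,X)}.
\end{equation}
This determines the germ of the index at $s$.
\end{theorem}

For $s=1$ we obtain a character formula for the Kohn-Rossi cohomology $H^q(M,W)$ of the complex of smooth forms. We make no assumption on the Levi form or on the range of $\db$. The traces below are sums of eigenvalues, as in Proposition \ref{char}.

\begin{theorem}\label{ident}
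Assume {\rm (A)}, and let the action be elliptic. Then for $X$ near $0\in\g$,
\[
\sum_q(-1)^q\Tr(e^X,H^q(M,W))=(-2\pi i)^{-n}\int_M\Td(M,X)\Ch(W,X)\,\J(E,X).
\]
\end{theorem}

For the structures considered in \cite{F1}, cases (A) and (B) cover every group:

\begin{corollary}\label{contact}
Let $(M,E)$ be a closed, connected, co-oriented contact manifold with a compatible complex structure $J$ on $E$, integrable or not. Let $G$ be any Lie group preserving $E$ and $J$, and let $W$ be trivial. Then {\rm (\ref{fpf})} holds at every clean $s\in G_E$.
\end{corollary}

The main theorem of \cite{F1} is the case in which $G$ is compact and $G_E=G$. Non-compact groups are much more common when the Levi form is not definite. For example, the principal circle actions considered in \cite{F1} may be replaced by arbitrary transverse flows, including Anosov flows.

\begin{corollary}\label{flow}
Assume {\rm (A)}, with $k=1$ and $G=\R$, and suppose that $t\in\g$ acts by $tT$, where $T$ is transverse to $E$. Define $\alpha\in\Gamma(E^0)$ by $\alpha(T)=1$. For a primitive closed orbit $c$ of period $\ell_c$, let $P_c$ and $w_c$ be the actions of $\ell_c\in G$ on $E^{1,0}$ and $W$ at a point of $c$. If no $P_c$ has a root of unity as an eigenvalue, then on all of $\R$,
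\begin{multline*}
\ind^{\R}(M,W)(t)=(-2\pi i)^{-n}\int_M\Td(E,t)\Ch(W,t)\,\alpha\wedge\delta_0(d\alpha-t)\\
+\sum_c\sum_{j\neq0}\frac{\ell_c\Tr(w_c^j)}{\det(1-P_c^j)}\,\delta_0(t-j\ell_c).
\end{multline*}
Near $t=0$ the hypothesis on closed orbits is not needed.
\end{corollary}

The distributional index for non-compact groups goes back to H\"ormander; see \cite{NZ} and \cite[\S2]{De}. Fox and Haskell \cite{FH} studied it for locally free actions. Lazarov \cite{La} proved the Levi-flat case of Corollary \ref{flow} under an isometry hypothesis (see \cite[Theorem 2.3]{De}), and \'Alvarez L\'opez and Kordyukov \cite{AK} treated the leafwise de Rham complex of a Lie foliation. In the analytic category, Guillermou \cite{Gm} constructed an index for non-compact groups as a microlocal product of characteristic classes. Kasparov's theorems \cite{Ka} concern proper actions, which on a closed manifold means compact groups. The recent equivariant index theorems of Gorokhovsky and van Erp on contact manifolds \cite{GvE} are also for compact groups. We know of no earlier formula of the type (\ref{fpf}) for general CR actions without an invariant metric.

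In case (A), formula (\ref{bv}) is not available, and the integrand of (\ref{fpf}) need not be equivariantly closed. Instead we add to $\LL(X)$ a family of null-homotopic first-order operators, large enough to move points in every direction. The exponential of the sum has a flat trace in the sense of Atiyah-Bott \cite{AB} and Guillemin \cite{Gu}. We compute this trace exactly and then integrate out the new parameters.

Several ingredients are borrowed. The use of adapted connections in place of invariant ones is due to Bott \cite{Bo} for holomorphic vector fields; see also \cite{CL}. The form used to remove the parameters is of the kind found in \cite{MQ,An}. The Todd form arises as the Jacobian of an exponential map, as it does in algebraic geometry in the work of Markarian \cite{Ma} and Kondyrev-Prikhodko \cite{KP}. Case (B) is deduced from (\ref{bv}) and (\ref{fitz}) by a localization argument in the style of Atiyah and Segal.

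\section{Group actions on almost-CR manifolds}
The group $G$ acts on the left on sections of any equivariant bundle, and $\LL(X)$ is the derivative of $e^{tX}$ at $t=0$. On functions, $\LL(X)$ is the vector field $X_M$. The set $G_E$ is invariant under conjugation, and it is open because the cosphere bundle is compact. The components of $M(s)$ may have different dimensions.

\begin{proposition}\label{fixed}
Let $s\in G$ be clean.
\begin{enumerate}
\item $E_{0,1}(s)=E_{0,1}\cap(TM(s)\otimes\C)$ is an almost-CR structure on $M(s)$. It is integrable if $E_{0,1}$ is.
\item For $X\in\g(s)$, the field $X_M$ is tangent to $M(s)$.
\item A covector fixed by $s$ lies in $T_G^*M$ if and only if it vanishes on these fields. Moreover, $s\in G_E$ if and only if $\g(s)$ acts elliptically on $(M(s),E(s))$.
\item The map $G\times\g(s)\to G$, $(g,X)\mapsto gse^Xg^{-1}$, is a submersion at $(1,0)$.
\end{enumerate}
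\end{proposition}

\begin{proof}
For $x\in M(s)$, the space $T_xM(s)$ is the generalized $1$-eigenspace of $s$, and $N_x\cong\mathrm{im}(1-s)$ is its invariant complement. The projection onto $TM(s)$ is smooth, and at each point it is a polynomial in $s$. It therefore preserves $E_{0,1}$, and its image there has locally constant rank. This gives (1).

The evaluation map $\g\to T_xM$ commutes with $s$. Hence it sends $\g(s)$ into $T_xM(s)$, and the invariant complement of $\g(s)$ into $N_x$. The covectors fixed by $s$ are those that vanish on $N_x$, so (2) and (3) follow. The differential in (4) is $(Y,X)\mapsto(\Ad(s^{-1})-1)Y+X$, which is onto.
\end{proof}

\begin{remark}
Suppose that $G$ is a real reductive algebraic group acting algebraically. Then semisimple elements are clean, and every conjugacy class has one in its closure. For an elliptic action of this kind, Theorem \ref{main} determines the index on all of $G$. For a general action we make no claim away from the clean elements.
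\end{remark}

\section{Definition of the index}\label{index}
We begin with flat traces. Let $\phi_b$, $b\in B$, be a smooth family of diffeomorphisms of $M$, and let $(T_bu)(x)=t_b(x)u(\phi_b(x))$ be a smooth family of invertible operators on the sections of a bundle. Let $\Sigma'\subset T^*M\setminus0$ be a closed cone. We call the family \emph{transversal on $\Sigma'$} if there are no $b\in B$ and $(x,\zeta)\in\Sigma'$ with
\[
\phi_b(x)=x,\qquad\phi_b^*\zeta=\zeta,\qquad\zeta\circ\partial_b\phi_b(x)=0.
\]
This is an open condition on $b$. Suppose that it holds, and let $K_b=T_bS_b$, where $S_b$ is a smooth family of pseudodifferential operators microsupported in $\Sigma'$. The wavefront set of the kernel of $K_b$ on $B\times M\times M$ then misses the conormal bundle of $B\times\mathrm{diagonal}$. By \cite[Theorem 8.2.4]{Ho} we may restrict the kernel to the diagonal. Taking its trace and integrating over $M$ gives a generalized function $\Tr^\flat K_b$ on $B$, with the following properties.
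\begin{itemize}
\item[(T1)] $\Tr^\flat$ commutes with derivatives in $b$. It commutes with pull-back by a map $B'\to B$ if the pulled-back family is transversal on $\Sigma'$.
\item[(T2)] If $B=B_1\times B_2$ and every slice $B_1\times\{b_2\}$ is transversal on $\Sigma'$, then pairing $\Tr^\flat K_b$ with a test density on $B_1$ gives a smooth function on $B_2$.
\item[(T3)] $\Tr^\flat(AK_b)=\Tr^\flat(K_bA)$ for any fixed pseudodifferential operator $A$.
\end{itemize}
Indeed, the wavefront set of $\Tr^\flat K_b$ consists of covectors $\zeta\circ\partial_b\phi_b(x)$ with $\zeta\in\Sigma'$ fixed by $\phi_b$. This gives (T2) and the existence of the pull-back in (T1). The identities in (T1) and (T3) are clear for smoothing $S_b$. They follow in general by composing $S_b$ with a Friedrichs mollifier and using the continuity statement in the cited theorem.

Now let $\partial$ be the differential of a $G$-invariant complex of classical first-order pseudodifferential operators, with symbol sequence exact outside an invariant closed cone $\Sigma\subset T^*M\setminus0$. Suppose that $s$ fixes no covector in $\Sigma\cap T_G^*M$. For a small enough closed conic neighbourhood $\Sigma'$ of $\Sigma$, the family of all $g$ near $s$ is transversal on $\Sigma'$.

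There is a pseudodifferential operator $\Psi$ of degree $-1$ such that
\[
R=1-[\partial,\Psi]
\]
is microsupported in $\Sigma'$. (All brackets are graded.) To find one, choose any metrics and put $\Psi=\partial^*\Pi$, where $\Pi$ inverts $[\partial,\partial^*]$ microlocally outside $\Sigma'$. This works because $\Pi$ commutes with $\partial$ microlocally there.

\begin{definition}
For $g$ near $s$, we set $\ind^G(\partial)(g)=\Str^\flat(gR)$.
\end{definition}

If $\Psi'$ is a second choice, then $R-R'=[\partial,R\Psi'-\Psi R']$, so by (T3) the result is the same. These germs therefore define a generalized function on the set of all such $s$. It is conjugation invariant, since a conjugate of $\Psi$ is another choice. By (T1), if $G$ acts through a homomorphism $G\to K$, then $\ind^G(\partial)$ is the pull-back of $\ind^K(\partial)$.

In case (A), to say that $W$ is a CR bundle means that $\db$ extends to $\Gamma(\bigwedge E^{0,1}\otimes W)$, obeying the Leibniz rule and with square zero. We then define $\ind^G(M,W)=\ind^G(\db)$. In case (B) we use the two-term complex given by $\dirac$, from even to odd forms. In both cases $\Sigma=E^0\setminus0$. When both cases apply, Theorem \ref{main} will show that the definitions agree, since adapted connections can be averaged.

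\begin{proposition}\label{char}
Suppose that $\Sigma\cap T_G^*M=\emptyset$, and let $\varphi$ be a test density on $G$. For $\lambda\ne0$, the generalized $\lambda$-eigenspace $H^q_\lambda$ of $\int_G\varphi(g)g$ on the cohomology $H^q$ of the complex is finite-dimensional, and
\[
\langle\ind^G(\partial),\varphi\rangle=\sum_q(-1)^q\sum_{\lambda\neq0}\lambda\dim H^q_\lambda,
\]
with absolute convergence. If $G$ is compact, $\ind^G(\partial)$ is Atiyah's index.
\end{proposition}

\begin{proof}
Take $\Sigma'$ disjoint from $T_G^*M$. Then $K=\int\varphi(g)gR$ has a smooth kernel, and the left side is $\Str K$. The operator $K$ commutes with $\partial$ and induces $\int\varphi(g)g$ on cohomology. By Riesz theory, the complex is the direct sum of a finite-dimensional subcomplex on which $K-\lambda$ is nilpotent and a subcomplex on which it is bijective. The cohomology of the first summand is $H_\lambda$. Lidskii's theorem now gives the formula.

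For compact $G$, take for $\varphi$ the central idempotent of an irreducible representation. The right side is then the Euler characteristic of an isotypic subcomplex. With invariant metrics, Hodge theory holds on that subcomplex, because $[\partial,\partial^*]$ becomes elliptic after adding a Casimir operator. We thus obtain the Fourier coefficients of the index defined in \cite{At}.
\end{proof}

The next lemma is needed only in case (B).

\begin{lemma}\label{homotopy}
Let $G$ be compact, and let $\Sigma$ and $s$ be as above. If $A_t$ is a smooth family of invariant first-order operators, all elliptic outside $\Sigma$, then $\ind^G(A_t)$ is independent of $t$ near $s$. Moreover, $\ind^G(A_t^*)=-\ind^G(A_t)$ near $s$.
\end{lemma}

\begin{proof}
We may take $\Sigma'$ invariant, and $\Psi$ invariant and smooth in $t$. Put $R_0=1-\Psi A$, $R_1=1-A\Psi$ and $S=\dot\Psi+\Psi\dot A\Psi$. All three are microsupported in $\Sigma'$, and
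\[
\dot R_0=-SA-\Psi\dot AR_0,\qquad\dot R_1=-AS-R_1\dot A\Psi,\qquad R_0\Psi=\Psi R_1.
\]
By (T3), $\Tr^\flat(g\dot R_0)=\Tr^\flat(g\dot R_1)$.

For the last claim, regard $A\oplus A^*$ as a self-adjoint operator $\mathsf D$. Let $\Delta$ be a positive invariant Laplacian. Then $(1-t)\mathsf D+it\Delta^{1/2}$ is elliptic for $t>0$, and it is invertible at $t=1$.
\end{proof}

\section{Examples}
The following examples illustrate the formula before we prove it. They are not used later.

\medskip\noindent{\bf Example 1: $S^1$ with a non-compact group.}
Let $SL(2,\R)$ act on $\R P^1=S^1$, with $E=0$ and $W$ trivial. Write $X_M=f(x)\partial_x$, and use the connection for which $dx$ is parallel. Then $F(X)=f'$, and Theorem \ref{ident} gives
\[
\ind^G(M,\C)(e^X)=\int_{S^1}\frac{f'(x)}{e^{f'(x)}-1}\,\delta_0(f(x))\,dx.
\]
For $X=\mathrm{diag}(t,-t)$ there are two zeros, with $f'=\pm2t$, and we obtain $|\coth t|$. This is the principal series character of $C^\infty(S^1)$. The integrand $\Td(E,X)\J(E,X)$ of \cite{F1} would give $1/|t|$. So the passage from $E^{1,0}$ to $\Lambda^{1,0}M$ is necessary when no contact form is invariant.

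\medskip\noindent{\bf Example 2: $S^3$ with a non-elliptic action.}
Let $U(1)$ act on $S^3\subset\C^2$ so that the functions $z_1,z_2$ have weights $p,-q$, where $p,q\geq2$ are coprime. Each weight occurs infinitely often among the CR functions, so they have no character in Atiyah's sense. Ellipticity fails only on the torus $p|z_1|^2=q|z_2|^2$, where the action is free. Hence $G_E=U(1)\setminus\{1\}$. If $s^p=1$ and $s\neq1$, then $M(s)$ is the circle $z_2=0$, and
\[
\ind^G(M,\C)(se^{i\phi})=\frac{2\pi\,\delta_0(\phi)}{p\,(1-s^{-q})}.
\]

\medskip\noindent{\bf Example 3: A geodesic flow.}
Let $Y$ be a closed oriented hyperbolic $3$-manifold, with unit tangent bundle $M=\pi_1(Y)\backslash PSL(2,\C)/SO(2)$. The components of the Maurer-Cartan form satisfy
\[
d\omega_0=-2\,\omega_+\wedge\omega_-,\qquad d\omega_\pm=\mp\,\omega_0\wedge\omega_\pm,\qquad\omega_0=\alpha+i\beta,
\]
where $\alpha$ is the contact form. The forms $\alpha,\omega_+,\overline\omega_-$ span $\Lambda^{1,0}M$ for a CR structure of Levi signature $(1,1)$; compare \cite{Le}. The geodesic flow preserves this structure and is transverse to $E$. It is Anosov, so it preserves no Riemannian metric.

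The connection form $-i\beta$ defines an adapted connection on the lines spanned by $\omega_+$ and $\overline\omega_-$, with $F(t)=-i\,d\beta\mp t$. Against $\delta_0(d\alpha-t)$ we may put $t=d\alpha$. The two curvatures become $-d\omega_0$ and $d\overline\omega_0$, and both have square zero. For a test function $\varphi$, the contribution of $t=0$ in Corollary \ref{flow} is therefore
\[
-\frac1{4\pi^2}\int_M\alpha\,\Big(1+\frac{d\omega_0}2\Big)\Big(1-\frac{d\overline\omega_0}2\Big)\varphi(d\alpha)
=\frac{\vol(Y)}{\pi}\big(\varphi''(0)-\varphi(0)\big).
\]
Here we used $\int_M\alpha\,(d\alpha)^2/2=-4\pi\vol(Y)$, where the sign comes from the signature.

Along a closed geodesic of complex length $\lambda=\ell+i\vartheta$ and primitive length $\ell_0$, the eigenvalues on $E^{1,0}$ are $e^{-\lambda}$ and $e^{\overline\lambda}$. Summing over oriented closed geodesics, we find for even $\varphi$ that
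\[
-\tfrac12\langle\ind^\R(M,\C),\varphi\rangle=\frac{\vol(Y)}{2\pi}\big(\varphi(0)-\varphi''(0)\big)
+\sum\frac{\ell_0\cos\vartheta}{|1-e^{\lambda}|\,|1-e^{-\lambda}|}\,\varphi(\ell).
\]
This is exactly the geometric side of the Selberg trace formula for coexact $1$-forms \cite[Theorem 4]{LL}. In particular, the Plancherel term of that formula is the integral of $\Td(E,t)\J(E,t)$.

\section{Equivariant forms without invariant connections}
Throughout this section $M$ is a closed CR manifold, and $\h$ is a finite-dimensional Lie algebra acting on $M$ and on a CR bundle $W$ by infinitesimal automorphisms. We write $\A=\Gamma(\bigwedge E^{0,1})$ and $\A(W)=\Gamma(\bigwedge E^{0,1}\otimes W)$. The bundle $\Lambda^{1,0}M$ is a CR bundle, on which $\overline Z\in\Gamma(E_{0,1})$ acts by the Lie derivative $\iota(\overline Z)d$. The Lie derivative along sections tangent to $M(s)$ likewise makes $N^{1,0}$ a CR bundle on $M(s)$. Adapted connections exist by a partition of unity.

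\subsection{The form $\J(E,X)$}\label{forms}
Suppose that $\h$ acts elliptically. Then $X\mapsto\alpha(X_M)$ maps $\h$ onto $\R^k$ at each point. Expanding (\ref{J}) in powers of $d\alpha$ therefore gives a form with generalized coefficients in $X$.

We orient $M$ locally by $\alpha_1\wedge\dots\wedge\alpha_k$ together with the complex orientation of $E$. For a change of frame $A$ we have $D(A\alpha)=A\,D\alpha+dA\wedge\alpha$, and the last term is killed by $\alpha_1\wedge\dots\wedge\alpha_k$. So both $\J$ and the orientation are multiplied by the sign of $\det A$, and $\int_M\Xi\,\J(E,X)$ is well defined for any form $\Xi$. This is the argument of \cite{F1,F2}, and it uses no invariance.

\subsection{Delta functions of even and odd variables}
We use Berezin integration for complex-valued functions of real even variables and of odd variables \cite[Chapter 3 and \S4.8]{DM}. The \emph{body} of a function is obtained by setting the odd variables to zero.

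Let $y=(y^0,y^1)$ be a tuple of even functions with real bodies and of odd functions. Call $y$ \emph{regular} if, at each zero of the body of $y^0$, the differentials of these bodies are independent, and so are the linear parts of the $y^1_j$. Near such a point $y$ is part of a coordinate system. Put
\[
\delta(y)=\delta_0(y^0)\,y^1_1\cdots y^1_q,
\]
where $\delta_0(y^0)$ is defined by Taylor expansion about the body. The ideal $\I$ generated by $y$ annihilates $\delta(y)$, and $y$ is a basis of $\I/\I^2$.

Suppose that $\tilde y$ is a tuple in $\I$, with real bodies, whose class is the image of $y$ under an even automorphism $A$ of $\I/\I^2$. Then $\tilde y$ can replace $y$ in the coordinate system, and Berezin's change of variables formula gives
\begin{equation}\label{ber}
\delta(\tilde y)=\pm\Ber(A)^{-1}\delta(y)
\end{equation}
near the point. The sign is that of the determinant of the body of the even-even block of $A$.

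Local coordinates $x^i$ on $M$ and a local frame $\theta^l$ of $E^{0,1}$ give coordinates $z=(x,\theta)$ for $\A$. We write $\overline Z_l$ for the frame dual to $\theta^l$. The symbol $\int\cdots dz$ means that we take the coefficient of $\theta^1\cdots\theta^n$, written on the right, and integrate it against $|dx|$.

\subsection{Enlarging the Lie algebra}\label{enlarge}
Let $P=\C^m$, with coordinates $v^a$, and write $\eta^a=dv^a$ and $\bar\eta^a=d\bar v^a$. On the algebra $\Omega(P)$ of forms, let $Q_P=\overline\partial+\iota(\sum v^a\partial/\partial v^a)$. Thus
\[
Q_Pv^a=0,\qquad Q_P\eta^a=v^a,\qquad Q_P\bar v^a=\bar\eta^a,\qquad Q_P\bar\eta^a=0.
\]
By Stokes' theorem, $\int_PQ_P\omega=0$ for any compactly supported current $\omega$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and for $r>0$ put
\[
\tau_r=(-2\pi i)^{-m}\chi\Big(r^{-2}\sum_a(|v^a|^2+\bar\eta^a\eta^a)\Big).
\]

\begin{lemma}\label{tau}
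The form $\tau_r$ is $Q_P$-closed, and $\partial_r\tau_r$ is $Q_P$ of a form supported in $|v|\le r$. If $\omega$ is smooth and $Q_P$-closed near this ball, then $\int_P\tau_r\omega$ is the value at $0$ of the degree zero part of $\omega$.
\end{lemma}

\begin{proof}
The argument of $\chi$ is $r^{-2}Q_P(\sum\bar v^a\eta^a)$, which gives the first two claims. Next,
\[
\int_P\tau_1=(-2\pi i)^{-m}(2\pi i)^m\int_0^\infty\chi^{(m)}(t)\frac{t^{m-1}}{(m-1)!}\,dt=1.
\]
The integral $\int\tau_r\omega$ does not change as $r$ decreases, and $\tau_r$ is the pull-back of $\tau_1$ by $v\mapsto v/r$. Let $r\to0$.
\end{proof}

Let $\B(W)$ be the space of smooth sections of $\bigwedge T^*P\,\hat\otimes\bigwedge E^{0,1}\otimes W$ over $\h\times P\times M$, or over an open subset of it. We write $\B$ when $W$ is trivial. The operator $Q=Q_P+\db$ has square zero. Choose sections $V_1,\dots,V_m$ of $E_{1,0}$, any connection on $E_{0,1}$, and an adapted connection on $W$. On $\B(W)$, define
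\[
h=\sum_a\big(\eta^a\nabla_{V_a}+\bar v^a\iota(\overline V_a)\big),\qquad\xi_W=\LL(X)+[Q,h].
\]
Then $[Q,\xi_W]=0$, and explicitly
\begin{equation}\label{xi}
\xi_W=\LL(X)+\sum_a\Big(v^a\nabla_{V_a}+\bar v^a[\db,\iota(\overline V_a)]+\bar\eta^a\iota(\overline V_a)-\eta^a[\db,\nabla_{V_a}]\Big).
\end{equation}
For trivial $W$ we write $\xi$. This is an even derivation of $\B$, linear over $\Omega(P)$, and $\xi_W$ satisfies the Leibniz rule with respect to it.

The part of (\ref{xi}) without $\eta$ and $\bar\eta$ generates a flow of bundle maps over the flow of the real vector field
\begin{equation}\label{Y}
X_M+\sum_a(v^aV_a+\bar v^a\overline V_a).
\end{equation}
The remaining part raises the form degree on $P$. Hence $\partial_tu=\xi_Wu$ has a unique solution operator $e^{t\xi_W}$, given by a finite Duhamel series. It is that flow composed with a differential operator. By uniqueness, $e^{t\xi_W}$ commutes with $Q$, the map $e^{t\xi}$ is an algebra automorphism, and $e^{t\xi_W}(fu)=e^{t\xi}(f)\,e^{t\xi_W}(u)$.

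Let $\I\subset\B$ be the ideal generated by $\xi\B$, and put $\CC=\B/\I$. Locally $\I$ is generated by the tuple $\xi z$. The operator $Q$ descends to $\CC$, and $\xi_W$ induces a $\CC$-linear endomorphism of $\CC(W)=\B(W)/\I\B(W)$. We now identify this endomorphism.

Let $\mathcal S$ be the algebra of forms on $M$ generated by the functions and by the $2$-forms that vanish on $E_{0,1}\times E_{0,1}$. By integrability it contains the $D\alpha_j(X)$, and also the entries of $F(X)$ for any adapted connection. The restriction to $E$ of a form in $\mathcal S$ has only types $(p,q)$ with $p\geq q$. Keeping the types $(p,p)$ is therefore multiplicative. After doing so, replace each $\zeta\in E^{1,0}$ by $\sum\zeta(V_a)\eta^a$. This defines a homomorphism $\gamma:\mathcal S\to\B$, which on $2$-forms is
\[
\gamma(\Omega)=\sum_{a,l}\Omega(V_a,\overline Z_l)\,\eta^a\theta^l.
\]
We use the last formula for arbitrary $2$-forms as well.

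\begin{lemma}\label{curv}
\begin{enumerate}
\item For a section $\alpha=\sum\alpha_idx^i$ of $E^0$ we have $-\sum\alpha_i\,\xi x^i=\gamma(D\alpha(X))$.
\item The operator $\xi_W$ induces $\gamma(F(X))$ on $\CC(W)$. In particular, $\gamma(F(X))$ commutes with $Q$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $1$-form $\omega=\sum\omega_idx^i$, put $\omega'=\sum\omega_i\,hx^i$ and $\omega''=\sum\omega_i\,\db x^i$. The Leibniz rule gives
\begin{equation}\label{cartan}
Q\omega'+h\omega''=\gamma(d\omega)+\sum\omega_i\,\xi x^i-\omega(X_M).
\end{equation}
Since $\alpha'=\alpha''=0$, this proves (1).

For (2), let $\omega$ be the connection matrix in a local frame of $W$, and put $\mu(X)=\LL(X)-\nabla_{X_M}$. In this frame $Q$, $h$ and $\LL(X)$ differ from their scalar versions by $\omega''$, $\omega'$ and $\omega(X_M)+\mu(X)$. The first of these statements uses that the connection is adapted. Since $[\omega',\omega'']=\gamma(\omega\wedge\omega)$, equation (\ref{cartan}) gives
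\[
\xi_W=\xi+\sum\omega_i\,\xi x^i+\gamma(d\omega+\omega\wedge\omega)+\mu(X).\qedhere
\]
\end{proof}

\subsection{Integration over the zeros of $\xi$}
For the rest of this section, assume that $\h$ acts elliptically and that the $V_a$ span $E_{1,0}$. Then at each $x$ the vector (\ref{Y}) takes every value in $T_xM$ as $(X,v)$ varies. The linear part of $\xi\theta^l$ is $\sum\theta^l(\overline V_a)\bar\eta^a$ plus a combination of the $\theta$'s. So the tuple $\xi z$ is regular. For $f\in\B$ with compact support in $v$, define a generalized function of $X$ by
\[
\langle f\rangle=\int_P\int f\,\delta(-\xi z)\,dz.
\]

\begin{lemma}\label{int}
\begin{enumerate}
\item $\langle f\rangle$ is independent of the coordinates and depends only on the class of $f$ in $\CC$. Moreover $\langle Qf\rangle=0$.
\item Let $\Xi(X)\in\mathcal S$ depend smoothly on $X$ in an open subset of $\h$, and suppose that $\gamma(\Xi)$ is $Q$-closed in $\CC$. Then for every $r>0$,
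\[
\langle\tau_r\gamma(\Xi)\rangle=(-2\pi i)^{-n}\int_M\Xi(X)\,\J(E,X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under a change of coordinates, $\xi z$ is multiplied by the Jacobian matrix and $dz$ by its signed Berezinian. By (\ref{ber}), the product $\delta(-\xi z)\,dz$ is unchanged. It is annihilated by $\I$.

Now adjoin an odd constant $\varepsilon$. The algebra automorphism $1+\varepsilon Q$ commutes with $\xi$, and it covers the automorphism $1+\varepsilon Q_P$, which preserves $\int_P$. It carries $\delta(-\xi z)\,dz$ to the same expression in the coordinates $z+\varepsilon\db z$, and hence preserves it. Thus $\langle f+\varepsilon Qf\rangle=\langle f\rangle$.

(2) By (1) and Lemma \ref{tau}, the left side is independent of $r$. After pairing with a test density in $X$, it is the integral of a smooth density on $M$. We compute the limit of this density at a point $x$ as $r\to\infty$.

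A unitary change of basis in $P$ does not affect the construction. So we may assume that $V_1,\dots,V_n$ form a basis of $E_{1,0}$ at $x$, and that the other $V_a$ vanish at $x$. Choose $\theta^l$ dual to $\overline V_l$. Choose coordinates $x^1,\dots,x^k\in\R$ and $w^1,\dots,w^n\in\C$ such that, at $x$,
\[
dx^j=\alpha_j,\qquad dw^l(V_{l'})=\delta^l_{l'},\qquad dw^l(\overline V_{l'})=0.
\]
By (\ref{xi}) and Lemma \ref{curv}, we have at $x$
\[
-\xi x^j=\gamma(D\alpha_j(X)),\quad\xi w^l=v^l+p^l,\quad\xi\bar w^l=\bar v^l+\tilde p^{\,l},\quad\xi\theta^l=\bar\eta^l+q^l.
\]
Here $p^l$ and $\tilde p^{\,l}$ depend only on $(X,\eta,\theta)$ and have conjugate bodies. The function $q^l$ is linear in $(X,v,\bar v,\eta)$ and does not involve $\bar\eta$. Also, $\gamma(\Xi)$ and $\gamma(D\alpha_j)$ involve only $X$, $\theta$ and $\eta^1,\dots,\eta^n$.

Integrate over $v^l,\bar v^l,\bar\eta^l$ for $l\le n$. The delta function replaces these variables in $\tau_r$ by $-p^l,-\tilde p^{\,l},-q^l$. For $a>n$, substitute $v^a\to rv^a$ and $\bar\eta^a\to r^2\bar\eta^a$, leaving $\eta^a$ fixed. This substitution has Berezinian $1$. The argument of $\chi$ becomes
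\[
\sum_{a>n}(|v^a|^2+\bar\eta^a\eta^a)+r^{-2}\sum_{l\le n}(p^l\tilde p^{\,l}-q^l\eta^l).
\]
On the support the new $v^a$ are bounded, so $q^l=O(r)$. The second sum, with its factor $r^{-2}$, is therefore $O(1/r)$, together with all its derivatives in $X$. The estimate is uniform in $x$, since our choices can locally be made smoothly in $x$. In the limit, the integral of $\tau_r$ over the variables with $a>n$ is $(-2\pi i)^{-m}(-2\pi i)^{m-n}=(-2\pi i)^{-n}$, as in Lemma \ref{tau}.

Let $c$ be the coefficient of $\prod_l(\eta^l\theta^l)$ in $\gamma(\Xi)\,\delta_0(\gamma(D\alpha))$. Since
\[
\prod_l(\eta^l\theta^l)\cdot(-\bar\eta^1)\cdots(-\bar\eta^n)=\prod_l(dv^l\wedge d\bar v^l)\cdot\theta^1\cdots\theta^n,
\]
the remaining integrations give $(-2i)^nc$ times the coordinate density. By the definition of $\gamma$, the top-degree part of $\Xi\,\J$ at $x$ is $c\,\alpha_1\cdots\alpha_k\prod_l(dw^l\wedge d\bar w^l)$. With our orientation, this is the same density.
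\end{proof}

\subsection{Berezinians and characteristic forms}
The flat trace will involve Berezinians on certain $\A$-modules. The next lemma converts them into characteristic forms. It is related to the comparison of Todd classes in \cite{CXX}.

Let $\E$ be a locally free graded $\A$-module of finite rank. Suppose that it has a differential $\db$ and operators $\LL(X)$ commuting with $\db$, all obeying the Leibniz rule. We say that $\E$ \emph{extends} the CR bundle $W$ if it contains $\A(W)$, compatibly with these operators, and if $\E/\A(W)$ has local bases of the form $\{e^l,\db e^l\}$ with $e^l$ of degree zero.

Let $\hat h$ be an odd operator on $\B\otimes_\A\E$ that obeys the Leibniz rule with respect to $h$. We assume that, like $h$, it is a combination of operators on $\E$ with coefficients $\eta^a$ and $\bar v^a$. Let $a$ be the endomorphism of $\CC\otimes_\A\E$ induced by $\LL(X)+[Q,\hat h]$. Let $f$ be one of the functions
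\[
f(a)=\frac{e^a-1}{a},\qquad f(a)=1-se^a.
\]
In the second case, $s$ is an $\A$-linear map of degree zero that commutes with $\db$ and preserves $\A(W)$, with $1-s$ invertible.

\begin{lemma}\label{compare}
If $\E$ extends $W$, then for small $(X,v)$ the elements $\Ber f(a)^{-1}$ and $\gamma(\det_Wf(F(X))^{-1})$ of $\CC$ are $Q$-closed and cohomologous.
\end{lemma}

\begin{proof}
If $A$ is an even automorphism commuting with $Q$, then $Q\Ber A=\Ber A\cdot\Str(A^{-1}[Q,A])=0$. If $A_t$ is a family of such automorphisms with $\dot A_t=[Q,C_t]$, then
\begin{equation}\label{transg}
\frac d{dt}\Ber A_t^{-1}=-Q\big(\Ber A_t^{-1}\cdot\Str(A_t^{-1}C_t)\big).
\end{equation}
By Duhamel's formula this applies to $A_t=f(a+t[Q,c])$, for any odd $\CC$-linear $c$, as long as $A_t$ is invertible. In both uses below, the body of the argument of $f$ vanishes at $X=v=0$. So invertibility holds for small $(X,v)$ and $0\le t\le1$.

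Choose an $\A$-linear projection $\pi:\E\to\A(W)$. The operator $c=(h-\hat h)\pi$ is $\B$-linear, and $\hat h+c$ restricts to $h$ on $\B(W)$. By (\ref{transg}) we may replace $a$ by $a_1=a+[Q,c]$. By Lemma \ref{curv}, $a_1$ preserves $\CC(W)$ and acts there as $\gamma(F(X))$. If $a_2$ is the induced map on the quotient, then
\[
\Ber f(a_1)=\gamma\big(\det\nolimits_Wf(F(X))\big)\Ber f(a_2).
\]

The module $\E/\A(W)$ is contractible. To see this, define local $\A$-linear maps by $\kappa_i(\db e^l)=e^l$ and $\kappa_i(e^l)=0$, so that $[\db,\kappa_i]=1$. For a partition of unity $\rho_i$, put $\kappa'=\sum\rho_i\kappa_i$. Then $[\db,\kappa']=1+\sum(\db\rho_i)\kappa_i$ is unipotent and commutes with $\db$. So $\kappa=\kappa'[\db,\kappa']^{-1}$ satisfies $[\db,\kappa]=1$.

It follows that $a_2=[Q,\kappa a_2]$, and by (\ref{transg}) we may replace $f(a_2)$ by $f(0)$. The map $f(0)$ has degree zero and commutes with $\db$. In the basis $\{e^l,\db e^l\}$ it is therefore block triangular, with equal even and odd diagonal blocks. Its Berezinian is $1$.
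\end{proof}

\section{Calculation of the index}
Until Section \ref{caseB} we assume (A). Let $s\in G_E$ be clean, and put $\h=\g(s)$. Choose the $V_a$ so that along $M(s)$ they lie in $E_{1,0}(s)$ and span it. Choose the connection on $E_{0,1}$ so that its restriction to $M(s)$ preserves $E_{0,1}(s)$. Put
\[
U=se^{\xi_W},\qquad\Phi=se^{\xi}.
\]
The covectors fixed by $s$ form $T^*M(s)$, and by Proposition \ref{fixed} the vectors (\ref{Y}) fill out $TM(s)$. So the family of diffeomorphisms underlying $U$ is transversal on \emph{all} of $T^*M\setminus0$, for $(X,v)$ near zero. Hence $\Str^\flat U$ is defined there, as a form on $P$ with generalized coefficients in $(X,v)$.

\begin{lemma}\label{reduce}
For small $r$ and $X$ we have
\[
\ind^G(M,W)(se^X)=\int_P\tau_r\Str^\flat U.
\]
The density whose integral over $M$ is $\Str^\flat U$ is supported near $M(s)$. There, if $u$ is the matrix of $U$ on a local frame of $W$, it is given by
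\begin{equation}\label{kernel}
\Str^\flat U=\int\delta(z-\Phi z)\Tr(u)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma'$, $\Psi$ and $R$ be as in Section \ref{index}. Since $[Q,U]=0$, we have $U-UR=[Q,U\Psi]$ and $[Q,UR]=0$. By (T1) and (T3),
\[
\Str^\flat U-\Str^\flat(UR)=Q_P\Str^\flat(U\Psi),\qquad Q_P\Str^\flat(UR)=0.
\]
The first identity gives $\int_P\tau_r\Str^\flat U=\int_P\tau_r\Str^\flat(UR)$.

By Proposition \ref{fixed}(3), the slices on which $v$ is constant are transversal on $\Sigma'$, for small $(X,v)$. By (T2), pairing $\Str^\flat(UR)$ with a test density in $X$ therefore gives a smooth $Q_P$-closed form. Its degree zero part at $v=0$ is the pairing of that density with $\Str^\flat(se^XR)$. Lemma \ref{tau} gives the first claim.

The automorphism $\Phi$ acts by the substitution $z\mapsto\Phi z$, interpreted by Taylor expansion. So the kernel of $U$ at $(x,x')$ is the substitution $\theta\mapsto\Phi\theta$, followed by multiplication by $\delta_0(x'-\Phi x)\,u$. On an exterior algebra, the supertrace of this substitution followed by multiplication by an even element $c$ is the top coefficient of $c\prod_l(\theta^l-\Phi\theta^l)$. Indeed, the term of the product in which $-\Phi\theta^l$ is chosen for $l\in L$ gives $(-1)^{|L|}$ times the diagonal entry at $\theta^L$. Setting $x'=x$ gives (\ref{kernel}). The support consists of fixed points, and these lie near $M(s)$ by compactness.
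\end{proof}

\subsection{The formula near the identity}
Let $\mathcal T$ be the module of differentials of $\A$. It is locally free on symbols $\dd x^i$ and $\dd\theta^l$, of degrees $0$ and $1$, and the chain rule defines an even derivation $\dd:\A\to\mathcal T$. Every derivation $\partial$ of $\A$ acts on $\mathcal T$ by $\partial(\dd f)=\dd(\partial f)$, compatibly with brackets. In this way we obtain $\db$, $\LL(X)$ and $\hat h$. Let $a_{\mathcal T}$ be the resulting endomorphism of $\CC\otimes\mathcal T$. It is induced by the action of $\xi$.

\begin{lemma}\label{tangent}
The module $\mathcal T$ extends $\Lambda^{1,0}M$. If $\h$ acts elliptically and the $V_a$ span $E_{1,0}$, then $\dd f\mapsto\xi f$ identifies $\CC\otimes\mathcal T$ with $\I/\I^2$, and in this module
\begin{equation}\label{jac}
z-e^\xi z=\frac{e^{a_{\mathcal T}}-1}{a_{\mathcal T}}\,(-\xi z).
\end{equation}
\end{lemma}

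\begin{proof}
For a $1$-form $\omega=\sum\omega_idx^i$, put $j(\omega)=\sum\omega_i\,\dd x^i$. This map is independent of the coordinates and commutes with $\LL(X)$. Applying $\dd$ to $\omega''=\sum\omega_i\,\db x^i$, we find
\[
\db\,j(\omega)=\dd\omega''+\sum_l\theta^l\,j\big(\iota(\overline Z_l)d\omega\big).
\]
On $\Lambda^{1,0}M$ we have $\omega''=0$, so $j$ embeds $\A(\Lambda^{1,0}M)$ as a subcomplex. Choose forms $\omega^l$ with $(\omega^l)''=\theta^l$, and put $e^l=j(\omega^l)$. The same formula shows that $\{e^l,\db e^l\}$ is a basis of the quotient.

The map $\dd f\mapsto\xi f$ takes the basis $\dd z$ to the basis $\xi z$, and it commutes with $\xi$. The automorphism $e^{t\xi}$ preserves $\I$ and is the identity on $\CC$. It therefore induces $e^{ta_{\mathcal T}}$ on $\I/\I^2$. Now (\ref{jac}) follows from $z-e^\xi z=\int_0^1e^{t\xi}(-\xi z)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
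Take $s=1$. By Lemma \ref{curv}, $u=\gamma(e^{F(X)})$ modulo $\I$. Substituting (\ref{jac}) and (\ref{ber}) in Lemma \ref{reduce} gives
\[
\ind^G(M,W)(e^X)=\Big\langle\tau_r\,\Ber\Big(\frac{e^{a_{\mathcal T}}-1}{a_{\mathcal T}}\Big)^{-1}\gamma(\Ch(W,X))\Big\rangle
\]
for small $r$ and $X$. The sign in (\ref{ber}) is positive, because the body of the automorphism is close to $1$. By Lemmas \ref{compare} and \ref{int}(1), we may replace the Berezinian factor by $\gamma(\Td(M,X))$.

For small $X$, the element $\gamma(\Td(M,X)\Ch(W,X))$ is defined for all $v\in P$. It is $Q$-closed in $\CC$ by Lemma \ref{curv}(2), applied to $\Lambda^{1,0}M$ and to $W$. Lemma \ref{int}(2) and Proposition \ref{char} complete the proof.
\end{proof}

\subsection{Fixed point formula}
For general $s$, the directions along $M(s)$ are treated as above. It remains to account for the normal directions.

\begin{proof}[Proof of Theorem \ref{main} in case {\rm (A)}]
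By Proposition \ref{fixed}, the results of Section 5 apply to $M(s)$, with the restricted data. We mark the corresponding objects with a subscript $s$, and from now on $\mathcal T$, $\gamma$ and $\langle\,\cdot\,\rangle$ refer to $M(s)$.

Let $\mathcal K$ be the kernel of the restriction $\A\to\A_s$. Near a point of $M(s)$, choose $z=(z',z'')$ so that $z''=(x'',\theta'')$ generates $\mathcal K$. Thus $M(s)=\{x''=0\}$, and the $\theta''$ vanish on $E_{0,1}(s)$. By our choices, the operators $\db$, $\LL(X)$, $\nabla_{V_a}$, $\iota(\overline V_a)$ and $s$ all preserve $\mathcal K$. They act on $\mathcal N=\mathcal K/\mathcal K^2$, which is locally free over $\A_s$ with basis $z''$. This gives an operator $\hat h$, and an endomorphism $a_{\mathcal N}$ of $\CC_s\otimes\mathcal N$ induced by $\xi$. The element $s$ acts trivially on $\A_s$, hence linearly on $\mathcal N$, and $1-s$ is invertible there because $s$ is clean.

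We check that $\mathcal N$ extends $N^{1,0}$. For a function $f$ vanishing on $M(s)$, let $j(df|_{M(s)})$ be its class in $\mathcal N$. This identifies $\Gamma(N^*\otimes\C)$ with the degree zero part of $\mathcal N$. The fields $\overline Z'_l$ dual to $\theta'$ are tangent to $M(s)$, so
\[
\db\,j(df)=\sum_l df(\overline Z''_l)\,\theta''^{\,l}+\sum_l\theta'^{\,l}\,j\big(d(\overline Z'_lf)\big).
\]
On $N^{1,0}$ the first sum vanishes, and the second is the CR structure of $N^{1,0}$. Choose $f^l$ with $df^l(\overline Z''_{l'})=\delta^l_{l'}$ along $M(s)$, and put $e^l=j(df^l)$. Then $\{e^l,\db e^l\}$ is a basis of the quotient, as required.

Now consider the regular tuple $y=(-\xi z',z'')$ in $\B$. The ideal $\mathcal Y$ that it generates is the preimage of $\I_s$, so $\B/\mathcal Y=\CC_s$. We have an exact sequence
\[
0\to\CC_s\otimes\mathcal N\to\mathcal Y/\mathcal Y^2\to\I_s/\I_s^2\to0,
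\]
whose terms have the bases $z''$, $y$ and $-\xi z'$. The automorphism $\Phi$ preserves the ideal generated by $z''$ and induces $e^{\xi}$ on $\B_s$. So $z-\Phi z$ lies in $\mathcal Y$.

Let $A$ be the endomorphism of $\mathcal Y/\mathcal Y^2$ that takes $y$ to $z-\Phi z$. It preserves the submodule, and acts there by $1-se^{a_{\mathcal N}}$. By (\ref{jac}) it acts on the quotient by $(e^{a_{\mathcal T}}-1)/a_{\mathcal T}$. Thus $A$ is invertible for small $(X,v)$, and the sign in (\ref{ber}) is $\epsilon(s)$. Finally, $u=\gamma(se^{F(X)})$ modulo $\mathcal Y$, by Lemma \ref{curv} on $M(s)$.

Cover $M(s)$ by finitely many such charts, apply (\ref{ber}) in (\ref{kernel}), and integrate over $z''$. Lemma \ref{reduce} becomes
\[
\ind^G(M,W)(se^X)=\Big\langle\epsilon(s)\,\tau_r\,\Ber\Big(\frac{e^{a_{\mathcal T}}-1}{a_{\mathcal T}}\Big)^{-1}\frac{\gamma(\Ch_s(W,X))}{\Ber(1-se^{a_{\mathcal N}})}\Big\rangle.
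\]
Put $\Xi=\Td(M(s),X)\Ch_s(W,X)/D_s(N,X)$. For small $X$, the image under $\gamma$ of each factor is $Q$-closed in $\CC_s$ over all of $P$, because $s$ and $\gamma(F(X))$ commute with $Q$. Applying Lemma \ref{compare} to $\mathcal T$ and $\mathcal N$, and using Lemma \ref{int}(1), we see that the right side equals $\langle\tau_r\gamma(\Xi)\rangle$. Lemma \ref{int}(2) now gives (\ref{fpf}). The last statement of the theorem follows from invariance and Proposition \ref{fixed}(4).
\end{proof}

\subsection{Non-integrable structures}\label{caseB}
Here we use the published formulas (\ref{bv}) and (\ref{fitz}). The second is stated in \cite{F2} for oriented $E^0$. The general case follows by passing to the orientation cover, on which a finite cover of the identity component of the group acts. This doubles the integrals in both (\ref{bv}) and (\ref{fitz}). For compact groups we have $\Lambda^{1,0}M\cong E^{1,0}\oplus(E^0\otimes\C)$ equivariantly, so $\Td(M,X)$ is cohomologous to $\Td(E,X)\hat A^2(E^0,X)$. Since $\J(E,X)$ is equivariantly closed, only the cohomology classes of the other factors matter.

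\begin{proof}[Proof of Theorem \ref{main} in case {\rm (B)}]
Both sides of (\ref{fpf}) are compatible with pull-back, so we may assume that $G$ is compact. By Proposition \ref{fixed}(3) and (T1), we may then replace $G$ by the centralizer of $s$. Thus $s$ is central, and $G$ acts elliptically on $M(s)$.

Embed the cosphere bundle $S^*M$ equivariantly in a unitary representation, by the Mostow-Palais theorem, and project away from the vectors fixed by $s$. We obtain a representation $L$ with no non-zero $s$-fixed vector, and an equivariant map $p:S^*M\to L$ that vanishes exactly on the covectors fixed by $s$. Every equivariant bundle on $M(s)$ is a summand of a trivial one, and $s$ fixes no non-zero vector of $N$. So after enlarging $L$ we may also assume that
\[
M(s)\times L=(N\otimes\C)\oplus N^\perp
\]
for an equivariant bundle $N^\perp$.

Let $\sigma$ be the self-adjoint symbol of $\dirac$, and let $\mathbf c(p)$ be self-adjoint Clifford multiplication on $\bigwedge L$. Choose a linear family of invariant operators $A_t$, from even to odd sections, with $A_0=\dirac\,\hat\otimes\,1$ and with symbols
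\[
\sigma(\zeta)\,\hat\otimes\,1+t\,|\zeta|\;1\,\hat\otimes\,\mathbf c\big(p(\zeta/|\zeta|)\big).
\]
The square of this symbol is $\sigma(\zeta)^2+t^2|\zeta|^2|p|^2$. So every $A_t$ is elliptic outside $E^0$, and Lemma \ref{homotopy} gives
\begin{equation}\label{twist}
\ind^G(A_1)(se^X)=\det\nolimits_L(1-se^X)\,\ind^G(M,W)(se^X).
\end{equation}

The characteristic covectors of $A_1$ are those of $E^0$ that are fixed by $s$. Since $s\in G_E$, the operator $A_1$ is transversally elliptic. By Proposition \ref{char}, its index is given by (\ref{bv}). Put $N^{0,1}=(N^*\otimes\C)/N^{1,0}$. On $T^*M(s)$ the map $p$ vanishes, so there the symbol of $A_1$ is that of the operator $\dirac$ of $M(s)$, twisted by the graded bundle $W\otimes\bigwedge N^{0,1}\otimes\bigwedge L$. The Chern character of the factor $\bigwedge(N\otimes\C)$ of $\bigwedge L$ cancels the denominator of (\ref{bv}). What remains is the integral (\ref{bv}) for the manifold $M(s)$, whence
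\[
\ind^G(A_1)(se^X)=\ind^G\Big(M(s),\,W\otimes\textstyle\bigwedge N^{0,1}\otimes\bigwedge N^\perp\Big)(se^X).
\]

The element $s$ acts trivially on $M(s)$. We split the twisting bundle into eigenbundles of $s$ and apply (\ref{fitz}) to each. In equivariant cohomology,
\[
\det\nolimits_{N^{0,1}}(1-se^{F(X)})\,\det\nolimits_{N^\perp}(1-se^{F(X)})=\frac{\det_L(1-se^X)}{\det_{N^{1,0}}(1-se^{F(X)})}.
\]
Also $\epsilon(s)=1$, because $s$ is orthogonal on $N$. Dividing (\ref{twist}) by $\det_L(1-se^X)$, which does not vanish for small $X$, we obtain (\ref{fpf}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{contact}]
If $J$ is integrable we are in case (A). Suppose that it is not. Compatibility with the contact form means that $(E,J)$ is a partially integrable, strictly pseudoconvex almost-CR structure. Such a structure has a canonical regular Cartan connection modelled on the CR sphere \cite{CS}. Frances \cite{Fr} proved that a closed connected manifold with such a geometry is isomorphic to the standard sphere unless its automorphism group is compact. The sphere is integrable, so the automorphism group is a compact Lie group, and we are in case (B).
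\end{proof}

\begin{proof}[Proof of Corollary \ref{flow}]
The covectors in $\Lambda^{1,0}M$ that vanish on $T$ form an invariant CR sub-bundle, isomorphic to $E^{1,0}$. The quotient is trivialized by the invariant section $\alpha$. Extend an adapted connection on $E^{1,0}$ to an adapted connection on $\Lambda^{1,0}M$ that is trivial on the quotient. Then $\Td(M,t)=\Td(E,t)$, and Theorem \ref{ident} gives the term at $t=0$.

For $s\neq0$, the hypothesis on the $P_c$ implies that $M(s)$ is a finite union of closed orbits and that $s$ is clean. On an orbit $c$ with $s=j\ell_c$, we have $n(s)=0$ and $N\cong E$. The action of $s$ on $N$ is complex linear, so $\epsilon(s)=1$. Since $\int_c\J(E(s),X)=\ell_c\,\delta_0(X)$, formula (\ref{fpf}) gives the remaining terms.
\end{proof}

\end{document}
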